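\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\def\chp{H_{\mathbb C}^2}
\def\z{\mathbb Z}
\def\<{\langle}
\def\>{\rangle}
\def\al{\alpha}
\def\ga{\gamma}
\def\Ga{\Gamma}
\def\eps{\varepsilon}
\def\wb{w_B}
\def\wal{w_A^{(\ell)}}
\let\emptyset=\varnothing
\let\ge=\geqslant
\let\le=\leqslant
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\diag}{diag}
\let\Im=\undefined \DeclareMathOperator{\Im}{Im}
\let\Re=\undefined \DeclareMathOperator{\Re}{Re}

\title[Ultra-Parallel Complex Hyperbolic Triangle Groups]{Discrete and Faithful Ultra-Parallel Complex Hyperbolic Triangle Groups of Type $[m_1,m_2,m_3]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

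\begin{abstract}
We determine which ultra-parallel complex hyperbolic triangle group representations are discrete and faithful, for all distances $m_1,m_2,m_3\ge0$ and all values of the angular invariant. A finite sequence of changes of generators produces either two intersecting mirrors or a triangle that we call reduced. For a reduced triangle, the representation is discrete and faithful exactly when the product of the three reflections is non-elliptic. In particular, this completes the classification for type $[m_1,m_2,0]$ begun by Monaghan, Parker and Pratoussevitch.
\end{abstract}

\maketitle

\section{Introduction}

Three complex geodesics $C_1,C_2,C_3$ in the complex hyperbolic plane $\chp$ determine three complex reflections $I_1,I_2,I_3$ of order~$2$, and the group $\Ga$ that they generate is called a complex hyperbolic triangle group. A discrete group has no elliptic elements of infinite order, and one would like to know which words in the generators have to be tested. For ideal triangles, Goldman and Parker~\cite{GP} conjectured and Schwartz~\cite{Sch01,Sch05} proved that $\wb=I_1I_2I_3$ is enough. For triangles with angles $\pi/p_k$, Schwartz~\cite{Sch02} conjectured that $\wb$ and one word $w_A$ of length four are enough.

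We study triangles whose sides do not meet inside $\chp$. Let $m_k\ge0$ be the distance between $C_{k-1}$ and $C_{k+1}$, let $r_k=\cosh(m_k/2)$, and let $\al$ be the angular invariant (see section~\ref{sec-param}). The corresponding {\it $[m_1,m_2,m_3]$-triangle group representation\/} sends the generators of $(\z/2\z)^{*3}$ to $I_1,I_2,I_3$. Put
$$d=r_1^2+r_2^2+r_3^2-1-2r_1r_2r_3\cos\al,\qquad J=r_1r_2r_3|\sin\al|.$$
As in~\cite{MPP}, triangles are non-degenerate: their polar vectors are linearly independent, which means that $d>0$.

Monaghan, Parker and Pratoussevitch~\cite{MPP}, extending work of Wyss-Gallifent~\cite{WG}, treated the case $m_3=0$ using the words
$$\wal=I_1(I_2I_1)^\ell I_3,\qquad \ell\in\z.$$
For $(m_1,m_2)$ in a certain region they proved that the representation is discrete and faithful if and only if one particular $\wal$ is non-elliptic. Outside that region they expected $\wb$ to be decisive, and obtained the sufficient condition $\Re(\trace(\wb))\le-5$, that is $d\ge1$. Liao and Xie~\cite{LX} enlarged the first region and found families with $m_3>0$ that are also governed by a single $\wal$. As far as we know, a sharp criterion in terms of $\wb$ has been proved only for the type $[0,0,0]$.

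We give a necessary and sufficient condition for every type. Call a triangle {\it reduced\/} if
$$m_1\ge m_2\ge m_3\ge0\qquad\text{and}\qquad r_1\cos\al\le r_2r_3.$$

\begin{prop}\label{main}
For a reduced triangle the following are equivalent:
\begin{enumerate}[(a)]
\item The $[m_1,m_2,m_3]$-triangle group representation is discrete and faithful.
\item The element $\wb$ is non-elliptic.
\item The invariants $d$ and $J$ satisfy
\begin{equation}\tag{$*$}
d\ge\tfrac18\qquad\text{or}\qquad 32J^2\ge1+20d-8d^2+(1-8d)^{3/2}.
\end{equation}
\end{enumerate}
\end{prop}

All other triangles are dealt with by changing generators.

\begin{prop}\label{general}
Starting from any $[m_1,m_2,m_3]$-triangle, repeat the following step: label the sides so that $m_1\ge m_2\ge m_3$ and, if the triangle is not reduced, replace $C_2$ by $I_1(C_2)$. After finitely many steps either two sides meet in $\chp$ or the triangle is reduced. The original representation is discrete and faithful if and only if the second alternative occurs and $(*)$ holds. The numbers $d$ and $J$ do not change in the process.
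\end{prop}

For the groups considered in~\cite{MPP} the answer is as follows, with no restriction on $m_1$ and~$m_2$.

\begin{prop}\label{cusped}
An $[m_1,m_2,0]$-triangle group representation is discrete and faithful if and only if $\wb$ and all $\wal$, $\ell\in\z$, are non-elliptic. This happens if and only if $(*)$ holds and
$$(\ell r_1-(\ell+1)r_2)^2+4\ell(\ell+1)r_1r_2\sin^2(\al/2)\ge1\quad\text{for all }\ell\in\z.$$
\end{prop}

Like~\cite{WG,MPP,LX}, we apply Klein's combination theorem to $\<I_1,I_2\>$ and $\<I_3\>$. The sets $W_1$ and $S$ in section~\ref{sec-discr} come from those papers, where the images of $W_1$ under $\<I_1,I_2\>$ are required to be disjoint. We allow these images to overlap. We replace $I_1I_2$ by a real power $B$ for which $BI_3$ is parabolic, and cut with the Dirichlet domain of $\<B\>$ centred at the point where $C_3$ meets the invariant complex geodesic of $BI_3$. That such Dirichlet domains have two faces goes back to Phillips~\cite{Phi}. The changes of generators appear in~\cite{KPT}, and Liao and Parker~\cite{LP} use them to order traces when two mirrors intersect. The descent in Proposition~\ref{general} is modelled on~\cite{GiM,Bow}.

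The type $[0,0,0]$ of Proposition~\ref{main} is Schwartz's theorem, which we do not use. A short proof of it is the subject of a recent preprint of Gongopadhyay and Pratoussevitch~\cite{GPr}. We have not compared their method with ours, and we claim no novelty for that type.

Section~\ref{sec-basics} collects background and the discreteness criterion. Section~\ref{sec-param} sets up the parameters. Proposition~\ref{main} is proved in section~\ref{sec-discr}, and Propositions~\ref{general} and~\ref{cusped} in section~\ref{sec-nonred}. Section~\ref{sec-isosceles} makes the results explicit for isosceles triangles.

\section{Basics}\label{sec-basics}

Our reference for complex hyperbolic geometry is~\cite{Gol}.

\subsection{Complex hyperbolic plane:}
We equip $\mathbb C^3$ with the Hermitian form
$$\<z,w\>=z_1\bar w_3+z_2\bar w_2+z_3\bar w_1,$$
and call a basis {\it standard\/} if the form has this expression in it. The points of $\chp$ are the lines spanned by negative vectors. We use the same letter for a point and for a vector representing it. If $z$ is negative, then $|\<z,w\>|^2\ge\<z,z\>\<w,w\>$ for all $w$.

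\subsection{Isometries:}
An element of $\SU(2,1)$ is {\it elliptic\/} if it fixes a point of $\chp$. An element with trace $\omega$ has characteristic polynomial $\lambda^3-\omega\lambda^2+\bar\omega\lambda-1$. By \cite[Theorem~6.2.4]{Gol} it is elliptic whenever
\begin{equation}\label{deltoid}
|\omega|^4-8\Re(\omega^3)+18|\omega|^2-27<0.
\end{equation}

\subsection{Complex geodesics and reflections:}
A positive vector $c$ is {\it polar\/} to the complex geodesic $\{z\in\chp\mid\<z,c\>=0\}$. If $\<c,c\>=1$, the reflection in this geodesic is the element $z\mapsto-z+2\<z,c\>c$ of $\SU(2,1)$. Let $c_k$ be a unit polar vector of $C_k$. Distinct geodesics $C_k$ and $C_l$ meet in $\chp$ if and only if $|\<c_k,c_l\>|<1$, and then $I_kI_l$ is elliptic. Otherwise their distance $m$ is given by $|\<c_k,c_l\>|=\cosh(m/2)$.

\begin{lem}\label{lem-sym}
Let $Q$ be a Hermitian form with $Q>0$ on $C_3$ and $Q(c_3)\ge0$. Then $\{z\in\chp\mid Q(z)\le0\}$ is disjoint from its image under $I_3$.
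\end{lem}

\begin{proof}
Write a negative vector as $z=x+\xi c_3$ with $x\in C_3$. Then $I_3z=-x+\xi c_3$, so $Q(z)+Q(I_3z)=2Q(x)+2|\xi|^2Q(c_3)>0$.
\end{proof}

\begin{lem}\label{lem-height}
Let $f$ be a positive vector with $f_3\ne0$, and let $z\in\chp$ be orthogonal to $f$. Then
$$\left|\Im\frac{z_1}{z_3}-\Im\frac{f_1}{f_3}\right|\le\frac{|f_2|\sqrt{\<f,f\>}}{|f_3|^2}.$$
\end{lem}

\begin{proof}
Scale so that $z_3=f_3=1$. Then $z_1=-\bar f_1-z_2\bar f_2$. Hence $\Im z_1-\Im f_1=-\Im((z_2-f_2)\bar f_2)$ and $0>\<z,z\>=|z_2-f_2|^2-\<f,f\>$.
\end{proof}

\subsection{A discreteness criterion:}
Put $A=I_1I_2$ and $R_\ell=I_1(I_2I_1)^\ell$. The non-trivial elements of the dihedral group $\<I_1,I_2\>$ are the $A^k$, $k\ne0$, and the reflections $R_\ell$. We use Klein's theorem in the following form.

\begin{lem}\label{lem-klein}
Let $U\subset\chp$ be an open set with $U\cup I_3U=\chp$. Suppose that $U$ is disjoint from $A^kU$ for all $k\ne0$ and from $R_\ell U$ for all $\ell$. Then the representation is discrete and faithful.
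\end{lem}

\begin{proof}
The open set $V=U\cap I_3U$ contains $C_3$ and is $I_3$-invariant. Let $Z=\chp\setminus U$. The elements $A^k$, $k\ne0$, and $R_\ell$ map $U$ into $Z$, while $I_3Z\subset U\setminus V$. Hence every reduced word other than $1$ and $I_3$ maps $V$ into $Z\cup I_3Z$, which is disjoint from~$V$.
\end{proof}

\subsection{Limits of discrete groups:}\label{limits}
If a finitely generated group has no non-trivial nilpotent normal subgroup, then its discrete and faithful representations into a linear Lie group form a closed subset of the space of all representations~\cite{GM}. This applies to representations of $(\z/2\z)^{*3}$ into $\PU(2,1)$.

\section{A Parametrisation of $[m_1,m_2,m_3]$-Triangle Groups}\label{sec-param}

\subsection{Invariants:}
The angular invariant is defined by
$$\<c_3,c_2\>\<c_1,c_3\>\<c_2,c_1\>=r_1r_2r_3e^{i\al}.$$
The Gram determinant of $c_1,c_2,c_3$ equals $-d$, and any data $r_k\ge1$, $\al$ with $d>0$ come from a triangle. Put $y_k=r_k^2-1$ and $\eps=y_3$. Expanding the product of the three reflections (compare~\cite{Pra}) gives
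\begin{equation}\label{trB}
\trace(\wb)=-1-4d\pm8iJ.
\end{equation}
Since $2r_1r_2r_3\cos\al=2+y_1+y_2+y_3-d$, we have
\begin{equation}\label{Psi}
4J^2=\Psi(y_1,y_2,y_3):=4(1+y_1)(1+y_2)(1+y_3)-(2+y_1+y_2+y_3-d)^2.
\end{equation}

By a {\it move\/} we mean a permutation of the sides or the replacement of $C_2$ by $I_1(C_2)$. A move composes the representation with an automorphism of $(\z/2\z)^{*3}$ and turns $\wb$ into a conjugate of $\wb^{\pm1}$. By~\eqref{trB} it preserves $d$ and $J$. Replacing $C_2$ by $I_1(C_2)$ preserves $y_2$ and $y_3$, and turns $y_1$ into
\begin{equation}\label{flip}
y_1'=|\<c_3,I_1c_2\>|^2-1=2(y_2+y_3+2y_2y_3+d)-y_1.
\end{equation}
The inequality $r_1\cos\al\le r_2r_3$ is equivalent to $y_1'\ge y_1$, that is to
\begin{equation}\label{red}
y_1\le y_2+y_3+2y_2y_3+d.
\end{equation}

Let $c^{(\ell)}$ be a unit polar vector of the mirror of $R_\ell$, and put $y^{(\ell)}=|\<c^{(\ell)},c_3\>|^2-1$. Then $y^{(-1)}=y_1$ and $y^{(0)}=y_2$. As $R_{\ell+1}=R_\ell R_{\ell-1}R_\ell$, formula~\eqref{flip} gives
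\begin{equation}\label{rec}
y^{(\ell+1)}-2y^{(\ell)}+y^{(\ell-1)}=2(\eps+2\eps y^{(\ell)}+d).
\end{equation}
We will also need the function
$$h(a)=\frac{(1+a)^3}{8a},$$
which is strictly decreasing on $(0,\frac12]$ and satisfies
\begin{equation}\label{hid}
h(a)-1+\frac{a(1-a)}8=\frac{(4a-1)(a-1)}{8a}.
\end{equation}

\begin{lem}\label{lem-red}
A reduced triangle has the following properties.
\begin{enumerate}[(a)]
\item No mirror of a reflection $R_\ell$ meets $C_3$ in $\chp$.
\item $4J^2\ge4d(1+\eps)-(d-3\eps)(d+\eps)$.
\item Condition $(*)$ fails if and only if $d=a(1-a)/2$ and $J^2<d\,h(a)$ for some $a\in(0,\frac12)$. In that case $\wb$ is elliptic.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $y^{(\pm1)}\ge y^{(0)}\ge0$. By~\eqref{rec} and induction, $y^{(\ell)}$ increases as $\ell$ moves away from $0$ in either direction.

(b) We have $\partial\Psi/\partial y_1=2(y_2+y_3+2y_2y_3+d-y_1)$, so \eqref{red} gives $\Psi(y_1,y_2,\eps)\ge\Psi(y_2,y_2,\eps)$. The derivative of $\Psi(y,y,\eps)$ is $4(\eps+2y\eps+d)$, which is positive for $y\ge0$. Therefore
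$$4J^2\ge\Psi(\eps,\eps,\eps)=4d(1+\eps)-(d-3\eps)(d+\eps)+4\eps^3.$$

(c) If $d<\frac18$, write $d=a(1-a)/2$ with $0<a<\frac12$. Then $1-8d=(1-2a)^2$, and the two numbers $1+20d-8d^2\pm(1-8d)^{3/2}$ are $32d\,h(a)$ and $32d\,h(1-a)$ respectively. This proves the first claim. For $\omega=\trace(\wb)$ the left side of~\eqref{deltoid} is
$$4(32J^2-1-20d+8d^2)^2-4(1-8d)^3=64^2\bigl(J^2-d\,h(a)\bigr)\bigl(J^2-d\,h(1-a)\bigr).$$
The last factor is positive, because $J^2/d\ge1-d/4>h(1-a)$ by (b) and~\eqref{hid}. So~\eqref{deltoid} holds when $J^2<d\,h(a)$.
\end{proof}

\subsection{The first basis:}
Suppose that $m=m_3>0$. Then $C_1$ and $C_2$ have a common perpendicular complex geodesic $\Sigma$. We choose a standard basis, the {\it first basis}, in which $\Sigma$ has polar vector $q=(0,1,0)$ and $A=\diag(e^m,1,e^{-m})$. Orthogonal projection onto $\Sigma$ is given by $z\mapsto z'=(z_1,0,z_3)$. For real $t$ put
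$$A^t=\diag(e^{tm},1,e^{-tm}),\qquad \eps_t=\sinh^2(tm/2),\qquad X(z)=z_1\bar z_3.$$
Then
\begin{equation}\label{At}
\<A^tz,z\>=\<z,z\>+4\eps_t\Re X(z)+2i\sinh(tm)\Im X(z).
\end{equation}
We may take $c_3=(\eta_1,\beta,\eta_3)$ with $\beta\ge0$, so that
$$K:=X(c_3)=\tfrac12(1-\beta^2)+ij$$
for some real $j$. Passing to the complex conjugate group if necessary, we assume $j\ge0$. With $d_t=\beta^2\eps_t$ and $J_t=\frac12j\sinh(tm)$ we obtain
\begin{equation}\label{Ac}
\<A^tc_3,c_3\>=1+2\eps_t-2d_t+4iJ_t,\qquad \trace(A^tI_3)=-1-4d_t+8iJ_t.
\end{equation}
By~\eqref{trB}, $(\eps_1,d_1,J_1)=(\eps,d,J)$. In particular $\beta^2=d/\eps>0$. Setting $\chi=j^2/\beta^2$, we have
\begin{equation}\label{chi}
J_t^2=\chi\,d_t(1+\eps_t)\quad\text{for all }t.
\end{equation}

\section{Discreteness Results}\label{sec-discr}

Until the last subsection we assume that the triangle is reduced, that $(*)$ holds and that $m_3>0$. Our aim is to find a set $U$ as in Lemma~\ref{lem-klein}. If $\chi<1$, then Lemma~\ref{lem-red}(b) and~\eqref{chi} give $d>3\eps$ and $1-\chi<d/4$. Hence one of three cases occurs:
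\begin{enumerate}[(I)]
\item $\chi<1$ and $d\ge\frac14$; here $\beta^2>3$.
\item $\chi\ge1$.
\item $\chi<1$ and $d<\frac14$; here $\beta^2>3$ and $\chi>\frac{15}{16}$.
\end{enumerate}

\subsection{The reflections $R_\ell$:}
On $\chp$ we have $\Re X<0$, so we can define
$$\Phi(z)=\frac{\Im X(z)}{-\Re X(z)}.$$
Each $R_\ell$ conjugates $A$ to $A^{-1}$, so $\Phi(R_\ell z)=-\Phi(z)$ by~\eqref{At}. Consider the sets
\begin{align*}
W_1&=\{z\in\chp\mid|\<z',c_3\>|^2<-\beta^2\<z',z'\>\},\\
S&=\{z\in\chp\mid|\<z,I_3q\>|\le|\<z,q\>|\}.
\end{align*}
The open set $W_1$ consists of the points whose projection to $\Sigma$ lies in the projection of $C_3$. Clearly $S\cup I_3S=\chp$. In cases (II) and (III) we put
$$\kappa=\max\{0,1-\chi\}/j,\qquad W_0=\{z\in\chp\mid\Phi(z)>\kappa\},\qquad W=W_0\cup W_1.$$

\begin{lem}\label{lem-W}
\begin{enumerate}[(a)]
\item If $\beta>1$, then $S\subset W_1$ and $R_\ell W_1\cap W_1=\emptyset$ for all $\ell$.
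\item In cases (II) and (III), $W\cup I_3W=\chp$ and $R_\ell W\cap W=\emptyset$ for all $\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have
\begin{equation}\label{Iq}
\<z,I_3q\>=(2\beta^2-1)z_2+2\beta\<z',c_3\>.
\end{equation}
So $z\in S$ implies $|\<z',c_3\>|\le\beta|z_2|$. As $|z_2|^2<-\<z',z'\>$, it follows that $z\in W_1$. The vector $c_3'$ is negative, so $W_1$ projects to a hyperbolic disc in $\Sigma$ centred at $c_3'$. The reflection $R_\ell$ commutes with the projection. It acts on $\Sigma$ as the half-turn about a point whose preimage is the mirror of $R_\ell$. By Lemma~\ref{lem-red}(a) this point is not in the disc. The disc is convex, and is therefore disjoint from its image.

(b) Let $z\in W_1$ and $X=X(z)$. Then
$$2|X||K|+2\Re(XK)\le|z_1\bar\eta_3+z_3\bar\eta_1|^2<-2\beta^2\Re X.$$
Since $|X|\ge-\Re X$, this gives
$$j\,\Phi(z)>|K|-\frac{1+\beta^2}2=\frac{\beta^2(\chi-1)}{|K|+(1+\beta^2)/2}.$$
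The denominator is at least $\beta^2$. Hence $\Phi>-\kappa$ on $W_1$, and so on $W$. Thus $R_\ell W_0=\{\Phi<-\kappa\}$ is disjoint from $W$.

In case (III), both claims now follow from (a). In case (II) we have $\kappa=0$ and $C_3\subset W_1\subset W_0=W$. This gives the second claim, and the first follows from Lemma~\ref{lem-sym} with $Q=\Im X$.
\end{proof}

\subsection{Case (I):}

\begin{lem}\label{lem-I}
In case (I) the representation is discrete and faithful.
\end{lem}

\begin{proof}
For $\lambda>1$ let $U$ be the set of $z\in W_1$ with $|\<z,I_3q\>|<\lambda|\<z,q\>|$. Two negative vectors are never orthogonal, so $z_2\ne0$ on $S$ by~\eqref{Iq}. Hence $S\subset U$. By Lemmas~\ref{lem-klein} and~\ref{lem-W}(a), it remains to show that $U\cap A^kU=\emptyset$ for all $k\ne0$ when $\lambda$ is close to~$1$.

Let $q_0=I_3q=-q+2\beta c_3$ and $q_1=A^kq_0$. By~\eqref{Ac},
$$P:=\<q_1,q_0\>=1+8\beta^2(\eps_k-d_k+2iJ_k).$$
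Lemma~\ref{lem-red}(b) gives $(d-\eps)^2+4J^2>4d\ge1$. Therefore
\begin{equation}\label{P}
|P|\ge8\beta^2\sqrt{(d-\eps)^2+4J^2}-1>8\beta^2-1.
\end{equation}
Suppose that $z\in U\cap A^kU$, and scale so that $z_2=1$. Then $\<z',z'\><-1$, and $\<z,q_0\>$ and $\<z,q_1\>$ have modulus less than $\lambda$. Put $f=q_0+\mu q_1$, where $|\mu|=1$ and $\mu P=-|P|$. Then $\<f,f\>=2-2|P|<0$ and $|f_2|\le2(2\beta^2-1)$. Moreover
$$2|P|-2+|f_2|^2=-\<f',f'\>\le|\<z',f'\>|^2\le(|f_2|+2\lambda)^2.$$
Hence $|P|\le1+4\lambda(2\beta^2-1)+2\lambda^2$. The right side tends to $8\beta^2-1$ as $\lambda\to1$. This contradicts~\eqref{P} for $\lambda$ close to $1$, uniformly in~$k$.
\end{proof}

\subsection{An auxiliary parabolic element:}
From now on we are in case (II) or (III). The next lemma is the only place in these cases where $(*)$ is used.

\begin{lem}\label{lem-t}
There are $t\in(0,1]$ and $\phi\in(0,\pi/2)$ such that $a=\cos\phi$ and $s=\sin\phi$ satisfy
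$$2d_t=a(1-a),\qquad4J_t=s(1+a),\qquad\chi(1+\eps_t)=h(a),\qquad a<0.28.$$
In case (III) we also have $a>0.21$.
\end{lem}

\begin{proof}
We have $h(a)\to\infty$ as $a\to0$, and $h(0.28)<\frac{15}{16}<\chi$. So the equation
$$h(a)=\chi\left(1+\frac{a(1-a)}{2\beta^2}\right)$$
has a solution $a\in(0,0.28)$. Define $t>0$ by $2d_t=a(1-a)$. Then $\chi(1+\eps_t)=h(a)$, and \eqref{chi} gives $4J_t=s(1+a)$.

If $t>1$, then $d=a_1(1-a_1)/2$ with $0<a_1<a$, and $J^2/d=\chi(1+\eps)<h(a)<h(a_1)$. This contradicts $(*)$ by Lemma~\ref{lem-red}(c). Finally, in case (III) we have $h(a)<1+d_t/3\le\frac{25}{24}<h(0.21)$.
\end{proof}

Fix these values of $t$ and $\phi$, and put
$$B=A^t,\qquad T=BI_3,\qquad u=\frac a{1-2a}.$$
Note that $s>0.96$ and $0<u<\frac7{11}$. In case (III), $u>0.36$.

\begin{lem}\label{lem-basis}
There is a standard basis, the {\it second basis}, in which
$$T=\begin{pmatrix}-e^{-i\phi}&0&i\theta e^{-i\phi}\\0&e^{2i\phi}&0\\0&0&-e^{-i\phi}\end{pmatrix},\qquad c_3=\begin{pmatrix}(1-\ga^2)/2\\\ga\\1\end{pmatrix}.$$
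Here $\ga>0$ and $\theta=s\Theta$, where $\Theta=1+\ga^2/u$. We have $\ga^2<\frac14$ in case (II) and $\ga^2<0.175$ in case (III).
\end{lem}

\begin{proof}
By~\eqref{Ac}, $\trace(T)=e^{2i\phi}-2e^{-i\phi}$. So $T$ has the simple eigenvalue $e^{2i\phi}$ and the double eigenvalue $-e^{-i\phi}$. The two generalised eigenspaces are orthogonal; call them $\mathbb Cn$ and $n^\perp$. Write $c_3=c_n+c_\perp$ accordingly, and put $G=\<c_n,c_n\>$.

On $n^\perp$ the unitary map $g=-e^{i\phi}T$ satisfies $g+g^{-1}=2$. Hence $\<gc_\perp,c_\perp\>=1-G-i\theta$ for some real $\theta$. As $Tc_3=Bc_3$, formula~\eqref{Ac} gives
$$G(1+e^{3i\phi})-1+i\theta=e^{i\phi}\<Tc_3,c_3\>=2a(a^2+\eps_t)-1+is(1+2a^2+2\eps_t).$$
Using $1+\cos3\phi=(1+a)(1-2a)^2$ and $\sin3\phi=s(4a^2-1)$, we find
$$G=\frac{2a(a^2+\eps_t)}{(1+a)(1-2a)^2}>0,\qquad\theta=s(1+G/u).$$
Substituting $\eps_t=h(a)/\chi-1$ yields
$$4G=\frac{(1-3a)^2+(\chi^{-1}-1)(1+a)^2}{(1-2a)^2}=(1-u)^2+(\chi^{-1}-1)(1+3u)^2.$$
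In case (II) this is less than $1$. In case (III) we have $\chi^{-1}-1<\frac1{15}$ and $|u-\frac12|<0.14$, so
$$4G<\frac{10+24(u-\frac12)^2}{15}<0.7.$$

Put $\ga=\sqrt G$ and normalise $n=c_n/\ga$. The space $n^\perp$ has signature $(1,1)$, and $c_\perp$ is positive. Since $\theta\ne0$ we have $g\ne1$. The image of $g-1$ is then spanned by a null vector $p$ fixed by $g$, which we scale so that $\<c_\perp,p\>=1$. The vectors $p$, $n$, $c_\perp-\frac12(1-\ga^2)p$ form the required basis.
\end{proof}

\subsection{The Dirichlet half-spaces:}
In the second basis, define
$$o=\bigl(-\tfrac12(1-\ga^2),\,0,\,1\bigr),\qquad v(z)=\Im(z_1/z_3).$$
The vector $o$ is negative and orthogonal to both $c_3$ and $n$. In particular $I_3o=-o$. Put
$$D_\pm=\{z\in\chp\mid|\<z,B^{\pm1}o\>|\le|\<z,o\>|\}.$$
For $z_3=1$ and $k\in\z$ we have
$$|\<z,T^ko\>|^2=\bigl(\Re z_1-\tfrac12(1-\ga^2)\bigr)^2+(v(z)+k\theta)^2.$$
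Since $Bo=-To$ and $I_3B^{-1}o=T^{-1}o$, it follows that
\begin{equation}\label{D}
D_+=\{v\le-\theta/2\},\qquad I_3D_-=\{v\ge\theta/2\}.
\end{equation}

\begin{lem}\label{lem-D}
\begin{enumerate}[(a)]
\item Some antiholomorphic isometry $\sigma$ commutes with $I_3$, preserves $\Phi$ and interchanges $D_+$ and $D_-$.
\item The sets $D_+$, $D_-$ are both disjoint from $I_3D_+$ and from $I_3D_-$.
\item The set $\chp\setminus(D_+\cup D_-)$ is disjoint from its images under $A^k$, $k\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We use the first basis. As $j>0$, we have $\eta_1\eta_3\ne0$. A diagonal change of standard basis, which does not affect $A$ or $X$, makes $\eta_3=\bar\eta_1$. Then $\sigma(z)=(\bar z_3,\bar z_2,\bar z_1)$ fixes $c_3$, preserves $X$ and conjugates $B$ to $B^{-1}$. Hence $\sigma T\sigma=I_3T^{-1}I_3$, so $\sigma n$ is a multiple of $I_3n$. Thus $\sigma$ preserves the span of $n$ and $c_3$, and therefore fixes the point~$o$.

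(b) By~\eqref{D}, $D_+\cap I_3D_-=\emptyset$. By Lemma~\ref{lem-height}, $|v|\le\ga$ on $C_3$. Also
$$\theta=s(1+\ga^2/u)\ge2s\ga/\sqrt u>2\ga.$$
So $C_3$ misses $D_+$. Lemma~\ref{lem-sym}, applied to $Q(z)=|\<z,Bo\>|^2-|\<z,o\>|^2$, gives $D_+\cap I_3D_+=\emptyset$. The other two statements follow by applying $\sigma$.

(c) For $z\in\chp$ we claim that $\psi(\rho)=|\<z,A^\rho o\>|^2$ is a convex function of $\rho\in\mathbb R$. In the first basis, $\<z,A^\rho o\>$ is a sum of three terms with moduli
$$p_-=|z_1o_3|e^{-\rho m},\qquad p_0=|z_2o_2|,\qquad p_+=|z_3o_1|e^{\rho m}.$$
Since $z$ and $o$ are negative, $p_0<2\sqrt{p_-p_+}\le p_-+p_+$. Therefore
$$\psi''/m^2\ge4(p_-^2+p_+^2)-2p_0(p_-+p_+)>0.$$
If $z\notin D_+\cup D_-$, then $\psi(\pm t)>\psi(0)$. As $t\le1$, convexity gives $\psi(k)>\psi(0)$ for all integers $k\ne0$. So $z$ is strictly closer to $o$ than to any other point of the $\<A\>$-orbit of $o$, and (c) follows.
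\end{proof}

It remains to compare these half-spaces with the complement of $W$. This is the main estimate.

\begin{lem}\label{lem-key}
If $z\in\chp$ and $\Phi(z)\le\kappa$, then $z$ lies in neither $I_3D_-$ nor $I_3D_+$.
\end{lem}

\begin{proof}
By~\eqref{D} and Lemma~\ref{lem-D}(a), it is enough to prove that $v(z)<\theta/2$. We do this by applying Lemma~\ref{lem-height} to the complex geodesic through $z$ perpendicular to~$\Sigma$.

{\it Step 1: a polar vector.}
In the first basis let $x=(e^{-tm/2}\bar z_1,\,x_2,\,e^{tm/2}\bar z_3)$, with $x_2$ chosen so that $\<x,c_3\>=0$. Then $I_3x=-x$, and the vector
$$f=x+Tx=x-Bx=2\sinh(tm/2)\,(-\bar z_1,0,\bar z_3)$$
is orthogonal to $z$. Define real numbers $N$ and $F$ by
$$\<Bx,x\>=\<x,x\>-N+iF,$$
so that $\<f,f\>=2N$. Since $X(x)=\overline{X(z)}$, formula~\eqref{At} shows that $N>0$ and
$$\frac FN=-\frac{\sinh(tm)}{2\eps_t}\,\Phi(z)\ge-\frac{j\kappa}{\chi}\cdot\frac{J_t}{d_t}.$$
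By Lemma~\ref{lem-t} this can be written as
\begin{equation}\label{nu}
\frac{1-a}s\,F\ge-\nu N,\qquad\text{where}\quad\nu=\max\{0,\chi^{-1}-1\}\cdot\frac{1+a}{2a}.
\end{equation}
In case (II) we have $\nu=0$. In case (III) we have $\nu<\frac1{15}\cdot\frac{1.21}{0.42}<\frac15$.

{\it Step 2: change of basis.}
For the rest of the proof we use the second basis. Write $x=(x_1,\xi,x_3)$ and $L=2\Re(x_1\bar x_3)$. From
$$\<Bx,x\>=-\<Tx,x\>=e^{-i\phi}(L-i\theta|x_3|^2)-e^{2i\phi}|\xi|^2$$
we read off
\begin{equation}\label{NF}
N=(1-a)L+s^2\Theta|x_3|^2+2a^2|\xi|^2,\qquad F/s=-L-a\Theta|x_3|^2-2a|\xi|^2.
\end{equation}
Eliminating $L$ and using~\eqref{nu}, we get
\begin{equation}\label{ellipse}
(1-\nu)N+2a(1-2a)|\xi|^2\le(1-a)\Theta|x_3|^2.
\end{equation}
In particular $x_3\ne0$, and we rescale $x$ and $f$ so that $x_3=1$. The condition $\<x,c_3\>=0$ becomes $x_1=-\frac12(1-\ga^2)-\ga\xi$. The coordinates of $f$ satisfy
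$$|f_3|^2=2(1-a),\qquad|f_2|=2a|\xi|,\qquad\frac{f_1}{f_3}=x_1+\frac{i\theta}{e^{i\phi}-1}.$$
Since $\Re\bigl(1/(e^{i\phi}-1)\bigr)=-\frac12$, Lemma~\ref{lem-height} gives
\begin{equation}\label{vz}
v(z)\le-\frac\theta2+\ga|\Im\xi|+\frac{a|\xi|\sqrt{2N}}{1-a}.
\end{equation}

{\it Step 3: the last term of~\eqref{vz}.}
The left side of~\eqref{ellipse} is at least $2\sqrt{(1-\nu)a(1-2a)}\,|\xi|\sqrt{2N}$. Hence
$$\frac{a|\xi|\sqrt{2N}}{1-a}\le\frac\Theta2\sqrt{\frac u{1-\nu}}<\frac\Theta2\sqrt{\frac{35}{44}}<0.45\,\Theta.$$

{\it Step 4: the middle term of~\eqref{vz}.}
By \eqref{nu} and~\eqref{ellipse}, $F/s\ge-\nu\Theta/(1-\nu)$. On the other hand, completing the square in $\Re\xi$ in~\eqref{NF} gives
$$F/s=1-\ga^2-a\Theta+2\ga\Re\xi-2a|\xi|^2\le1-\ga^2-a\Theta+\frac{\ga^2}{2a}-2a(\Im\xi)^2.$$
We combine these inequalities, multiply by $2\ga^2/a$ and use $\Theta=1+\ga^2/a-2\ga^2$. The result is
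$$4\ga^2(\Im\xi)^2\le\Theta^2-1+2\ga^2+\frac{2\nu}{1-\nu}\cdot\frac{\ga^2}a\cdot\Theta.$$
In case (II) the last two terms add up to less than $\frac12$. In case (III) we have $\ga^2/a<\frac56$ and $\Theta<1+0.175/0.36<\frac32$, so they add up to less than $0.35+\frac12\cdot\frac56\cdot\frac32=0.975$. In both cases $\ga|\Im\xi|<\Theta/2$.

Now \eqref{vz} gives $v(z)<-\theta/2+0.95\,\Theta$. This is less than $\theta/2$, because $\theta=s\Theta>0.96\,\Theta$.
\end{proof}

\begin{lem}\label{lem-II}
In cases (II) and (III) the representation is discrete and faithful.
\end{lem}

\begin{proof}
Let $U=W\setminus(D_+\cup D_-)$. This open set is disjoint from $R_\ell U$ by Lemma~\ref{lem-W}(b), and from $A^kU$, $k\ne0$, by Lemma~\ref{lem-D}(c). Its complement is $Z=E\cup D_+\cup D_-$, where $E=\chp\setminus W\subset\{\Phi\le\kappa\}$.

We have $E\cap I_3E=\emptyset$ by Lemma~\ref{lem-W}(b). By Lemma~\ref{lem-key} we have $E\cap I_3D_\pm=\emptyset$, and hence $D_\pm\cap I_3E=\emptyset$. The remaining pairs are covered by Lemma~\ref{lem-D}(b). Thus $Z\cap I_3Z=\emptyset$, which means that $U\cup I_3U=\chp$, and Lemma~\ref{lem-klein} applies.
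\end{proof}

\subsection{Proof of Proposition~\ref{main}:}
The word defining $\wb$ has infinite order in $(\z/2\z)^{*3}$, so (a) implies (b). By Lemma~\ref{lem-red}(c), (b) implies (c). If $m_3>0$, then (c) implies (a) by Lemmas~\ref{lem-I} and~\ref{lem-II}.

Suppose that $m_3=0$ and that (c) holds. Replace each $y_k$ by $y_k+\delta$ with $\delta\ge0$, keeping $d$ fixed. Since
$$\sum_k\frac{\partial\Psi}{\partial y_k}=2(y_1+y_2+y_3)+4(y_1y_2+y_2y_3+y_3y_1)+6d>0,$$
the function $\Psi$ increases with $\delta$. By~\eqref{Psi} the new data define a continuous family of triangles along which $J$ increases, so they all satisfy $(*)$. They are reduced by~\eqref{red}, and have $m_3>0$ for $\delta>0$. The given representation is therefore a limit of discrete and faithful ones. By section~\ref{limits} it is discrete and faithful.\qed

\section{Non-Reduced Triangles}\label{sec-nonred}

\noindent{\bf Proof of Proposition~\ref{general}:}
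Suppose that the process never stops. Ignoring the relabelling, we get a sequence of triples of non-negative numbers $(y_1,y_2,y_3)$. Each step strictly decreases one entry according to~\eqref{flip}, so the triples converge. The substitution~\eqref{flip} is an involution, so two consecutive steps change different entries. Hence two entries, say the first and the second, change infinitely often. The limit then satisfies
$$y_1=y_2+y_3+2y_2y_3+d,\qquad y_2=y_1+y_3+2y_1y_3+d.$$
Adding these equations gives $d\le0$, a contradiction.

Moves preserve $d$, $J$, discreteness and faithfulness. If the process ends with two sides that meet in $\chp$, then a word of infinite order is mapped to an elliptic element, and the representation is not both discrete and faithful. Otherwise Proposition~\ref{main} applies.\qed

\medskip\noindent{\bf Proof of Proposition~\ref{cusped}:}
Here $\eps=0$ and $d=(r_1-r_2)^2+4r_1r_2\sin^2(\al/2)$. Solving~\eqref{rec} gives
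$$y^{(\ell)}=\ell(\ell+1)d+(\ell+1)y_2-\ell y_1,$$
so the inequalities in the proposition say that $y^{(\ell)}\ge0$ for all $\ell$. If some $y^{(\ell)}$ is negative, then $\wal=R_\ell I_3$ is elliptic. The representation is then not both discrete and faithful, and all three conditions in the proposition fail.

Suppose that $y^{(\ell)}\ge0$ for all $\ell$. Choose $k$ minimising $y^{(k)}$, and let $k'\in\{k-1,k+1\}$ be a neighbour with the smaller value of $y^{(k')}$. The mirrors of $R_k$, $R_{k'}$, $I_3$ are obtained from the given triangle by moves. They form a triangle with $(y_1,y_2,y_3)=(y^{(k')},y^{(k)},0)$ and $y_1'=y^{(2k-k')}\ge y_1$, which is therefore reduced. By Proposition~\ref{main}, the representation is discrete and faithful if and only if $\wb$ is non-elliptic, and if and only if $(*)$ holds. In that case no $\wal$ is elliptic, since these words have infinite order.\qed

\begin{rem}
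Only one $\wal$ has to be tested in Proposition~\ref{cusped}, namely one for which $\ell$ is an integer nearest to $(y_1-y_2-d)/(2d)$. Our results do not address representations that are discrete but not faithful.
\end{rem}

\section{Isosceles Case}\label{sec-isosceles}

A triangle with $m_1=m_2\ge m_3$ is reduced for every $\al$. For these types, which include $[m,m,m]$ and $[m,m,0]$, the representation is therefore discrete and faithful if and only if $\wb$ is non-elliptic. This is the exact analogue of the Goldman--Parker conjecture.

For the type $[m,m,0]$, write $r=\cosh(m/2)$. Then $d=4r^2\sin^2(\al/2)$ and $J^2/d=r^2-d/4$. By Lemma~\ref{lem-red}(c) and~\eqref{hid}, condition $(*)$ fails exactly when $d=a(1-a)/2$ with $0<a<\frac12$ and $4a^2-(8r^2-3)a+1>0$. So the representation is discrete and faithful if and only if
$$\sin^2\left(\frac\al2\right)\ge\frac{a_r(1-a_r)}{8r^2},\qquad\text{where}\quad a_r=\frac{8r^2-3-\sqrt{(8r^2-7)(8r^2+1)}}8.$$
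For large $r$ this bound is asymptotic to $1/(64r^4)$, whereas the sufficient condition in~\cite{WG,MPP} is $\sin^2(\al/2)\ge1/(4r^2)$. For $r=1$ we get $a_r=\frac14$ and $\sin(\al/2)\ge\sqrt6/16$, in agreement with~\cite{GP,Sch01}.

\end{document}
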